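\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypK}{Hypothesis (K)}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Finite distance for non-K\"ahler Calabi--Yau manifolds]{Finite distance and the Hodge--Riemann relation for degenerations of non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
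\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Wang's finite distance criterion for all one-parameter degenerations of compact complex manifolds with trivial canonical bundle, with no K\"ahler, $\dd$ or monodromy hypothesis. We show that the period-map form is a metric near every strict Calabi--Yau variety of Fujiki class $\cC$ with canonical singularities, and that in dimension three its smoothings satisfy the $\dd$-lemma. These results strengthen theorems of T.-J.~Lee. We also construct a finite distance degeneration of strict Calabi--Yau $\dd$-threefolds, with projective components, whose fibers have indefinite period-map form.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
In this note a \emph{Calabi--Yau} (CY) manifold is a compact connected complex $n$-fold $X$ with trivial canonical bundle. It is \emph{strict} if $H^q(X,\cO_X)=0$ for $0<q<n$. On the middle cohomology of a compact complex $m$-fold $M$ we use the hermitian form
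\[
\la\alpha,\beta\ra_M=i^{m^2}\int_M\alpha\wedge\bar\beta .
\]
The base of a family of CY manifolds with holomorphic volume forms $\Omega_s$ carries the \emph{period-map form} $-i\dd\log\la\Omega_s,\Omega_s\ra$. For polarized families this is the Weil--Petersson metric. On the moduli of CY $\dd$-manifolds it is a metric when the second Hodge--Riemann relation holds on $H^{n-1,1}$; see Popovici \cite{Pop}.

For a projective degeneration over a disc, Wang \cite{Wan97} proved that the origin is at finite distance if and only if the monodromy logarithm $N$ kills $F^n_{\lim}$. This happens exactly when, after a base change, the central fiber can be replaced by one with canonical singularities \cite{Wan03,Tos}. Monnee \cite{Mon} recently extended the criterion to polarized variations over bases of any dimension.

T.-J.~Lee \cite{Lee} took up the non-K\"ahler case. He considered semistable degenerations in which the smooth fibers, and all strata of the central fiber $E$, are $\dd$-manifolds. He used two further hypotheses.
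\begin{itemize}
\item[(H1)] $N^r\colon\Gr^W_{n+r}H^n\to\Gr^W_{n-r}H^n$ is bijective for all $r\ge0$, where $W$ is Steenbrink's filtration.
\item[(H2)] Some class in $H^2(E,\mathbb R)$ is K\"ahler on every component of $E$.
\end{itemize}
Under (H1) he showed that $NF^n_{\lim}\neq0$ implies infinite distance. Under (H2), for strict threefolds with $NF^3_{\lim}=0$, he proved the Hodge--Riemann relation and finiteness of the distance. Hypothesis (H2) is restrictive. Since $H^2(E,\cO_E)=0$ in the strict case, it yields an ample line bundle on $E$ that extends to the nearby fibers, which are therefore projective.

K.-W.~Chen \cite{Che} deduced from (H1) a Hodge decomposition on the nearby fibers and a formula for the signature. Positivity is known for smoothings of ordinary double points, by Li \cite{Li} and Chen following Friedman \cite{Fri19}, and for some further examples in \cite{Che,Lee}. Sano \cite{San} proved it for threefolds that degenerate to two projective components with $h^{0,1}=0$ meeting along an irreducible surface.

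\subsection{Statements of the main results}
Let $f\colon\cX\to\Delta$ be a proper degeneration of CY $n$-folds $X_t$. Base change and modifications of the central fiber do not affect the problem, so we take $f$ semistable, with $E=f^{-1}(0)=\sum E_i$. Let $\Omega$ generate $f_*K_{\cX/\Delta}$. Its divisor is $\sum b_iE_i$, with $\min b_i=0$. Put $t=e^{2\pi iz}$ and $y=\operatorname{Im}z$. In a flat frame we have $[\Omega_t]=e^{zN}a(t)$ with $a$ holomorphic on $\Delta$. Set
\[
a_0=a(0),\qquad d=\min\{k\ge0: N^{k+1}a_0=0\},\qquad
g=-\partial_z\partial_{\bar z}\log\la\Omega_t,\Omega_t\ra .
\]
Lengths are measured with $|g|\,|dz|^2$, which is the period-map metric wherever $g\ge0$. Our first result removes (H1) and all the $\dd$ assumptions.

\begin{theorem}\label{A}
For every semistable degeneration of CY manifolds, $d+1$ is the largest number of components with $b_i=0$ that have a common point. As $y\to\infty$,
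\[
g=\frac{d}{4y^2}+O(y^{-3})\quad\text{if }d>0,\qquad g=O(e^{-\pi y})\quad\text{if }d=0 .
\]
In particular, $0$ is at finite distance if and only if $Na_0=0$. If $Na_0\ne0$, then $g>0$ near $0$.
\end{theorem}

We turn to positivity. We say that a CY manifold $X$ \emph{satisfies} (HR) if its Fr\"olicher spectral sequence degenerates at $E_1$ and $\la\,,\ra_X$ is negative definite on the orthogonal complement of $F^n$ in $F^{n-1}H^n(X)$. For a $\dd$-manifold this is the second Hodge--Riemann relation on $H^{n-1,1}$. It makes the period-map form positive in every direction with nonzero Kodaira--Spencer class.

Call a compact $n$-fold $M$ \emph{admissible} if it is a $\dd$-manifold and $\la\,,\ra_M$ has at most $h^{n-2,0}(M)$ positive eigenvalues on $H^{n-1,1}(M)$. K\"ahler manifolds are admissible, by the Lefschetz decomposition. So are manifolds of class $\cC$, by pulling back to a K\"ahler modification. The following condition replaces (H2).

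\begin{hypK}
One component $E_0$ is admissible. The remaining components carry K\"ahler classes that agree on their mutual intersections. If $n\ge4$, then also $h^{n-3,0}(E_0)=0$.
\end{hypK}

\begin{theorem}\label{B}
Let $n\geq3$, and let the $X_t$ be strict with $H^0(X_t,\Omega^{n-1})=0$. Under Hypothesis \textup{(K)}, $X_t$ satisfies \textup{(HR)} for all small $t\ne0$. If $n=3$, it is also a $\dd$-manifold.
\end{theorem}

The vanishing of $H^0(\Omega^{n-1})$ is automatic for strict $\dd$-manifolds. Neither (H1) nor $d=0$ is assumed. The next theorem needs no hypothesis on a semistable model.

\begin{theorem}\label{C}
Let $X_0$ be a compact normal variety of dimension $n\ge3$ with canonical singularities, trivial dualizing sheaf, and $H^q(X_0,\cO)=0$ for $0<q<n$. Assume that $X_0$ is of class $\cC$, or that $n=3$ and $X_0$ has an admissible resolution. Then in every one-parameter smoothing of $X_0$ the nearby fibers are strict CY manifolds satisfying \textup{(HR)}, and $X_0$ is at finite distance. If $n=3$, these fibers are $\dd$-manifolds.
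\end{theorem}

The singularities need not be isolated. In particular, the class of strict CY $\dd$-threefolds satisfying (HR) is closed under arbitrary bimeromorphic contractions to normal spaces followed by small smoothings.

One might hope that finite distance and K\"ahler components always imply (HR). This is false.

\begin{theorem}\label{D}
There is a semistable degeneration of strict CY $\dd$-threefolds, with $d=0$ and all components of $E$ projective, such that the period-map form on the Kuranishi space of $X_t$ has signature $(87,1)$ for all small $t\ne0$. No base change of it has a bimeromorphic model with the same smooth fibers and a normal central fiber.
\end{theorem}

Thus Wang's Hodge-theoretic criterion holds in full generality, while the characterization by canonical singularities fails outside the K\"ahler setting.

\section{Preliminaries}

\subsection*{Notation}
We shrink $\Delta$ whenever needed. Let $E(j)$ be the disjoint union of the $j$-fold intersections of components of $E$; it has dimension $n-j+1$. We write
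\[
\rho\colon H^q(E(j))\to H^q(E(j+1)),\qquad \gamma\colon H^q(E(j))\to H^{q+2}(E(j-1))
\]
for the alternating restriction and Gysin maps, with $\gamma=0$ on $E(1)$. They are adjoint up to sign and satisfy $\rho^2=\gamma^2=0$. They anticommute on $E(j)$ for $j\ge2$. Put $A^p_j=H^0(E(j),\Omega^p)$ for $j\geq1$, and $A^p_0=0$.

\subsection{Deligne's canonical extension}\label{s:can}
The following facts need no assumption on the components of $E$; see \cite{Ste} and \cite[\S11.2]{PS}. The monodromy is unipotent, and $\mathbf R^nf_*\Omega^\bullet_{\cX/\Delta}(\log E)$ is Deligne's canonical extension. In a flat frame its sections are $e^{zN}u(t)$, with $u$ holomorphic on $\Delta$. The complex $\Omega^\bullet_{\cX/\Delta}(\log E)|_E$ is resolved by the double complex
\[
\mathcal D^{p,q}=\Omega_\cX^{p+q+1}(\log E)/W_p\qquad(p,q\ge0)
\]
through $\eta\mapsto\pm\frac{dt}t\wedge\eta\in\mathcal D^{0,q}$. Here $W_p$ is generated by the forms with at most $p$ logarithmic factors. Up to a nonzero constant, $N$ is induced by the projections $\mathcal D^{p,q}\to\mathcal D^{p+1,q-1}$.

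Since $N$ is real and skew for the cup product,
\begin{equation}\label{twist}
\la e^{zN}u,e^{zN}v\ra=\la e^{2iyN}u,v\ra .
\end{equation}

\subsection{Steenbrink's limiting mixed Hodge structure}\label{s:lmhs}
For the rest of this section, all strata of $E$ are $\dd$-manifolds. We use the following results from \cite{Ste} and \cite[Ch.~11]{PS}; see \cite[\S2]{Che} for this generality. The Fr\"olicher spectral sequence of $X_t$ degenerates at $E_1$, and the Hodge bundles extend to subbundles of the canonical extension. Their fibers at $0$ form the Hodge filtration of a mixed Hodge structure $H^q_{\lim}$, on which $N$ has type $(-1,-1)$. The weight spectral sequence is
\begin{equation}\label{wss}
E_1^{-r,q+r}=\bigoplus_{k\ge\max(0,-r)}H^{q-r-2k}(E(r+2k+1))(-r-k)\ \Longrightarrow\ H^q_{\lim}.
\end{equation}
It has $d_1=\rho+\gamma$, for a suitable sign of $\gamma$, and it degenerates at $E_2$. Up to a constant, $N$ maps the summand $(r,k)$ identically to the summand $(r-2,k+1)$ when the latter exists, and to zero otherwise.

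Write $\Gr=\Gr^WH^n_{\lim}=\bigoplus\Gr^{p,q}$.

\begin{lemma}\label{edge}
Suppose that the $X_t$ are strict.
\begin{enumerate}
\item[(a)] The complex $(A^p_\bullet,\rho)$ is exact at $A^p_j$ if $0<p+j-1<n$.
\item[(b)] $h^0(X_t,\Omega^{n-1})=\sum_{r\ge0}\dim\{x\in A^{n-1-r}_{r+1}:\rho x=\gamma x=0\}$.
\item[(c)] If $A^n_1\neq0$, then $d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of type $(p,0)$ of \eqref{wss} is the complex $A^p_\bullet$, with $A^p_j$ in total degree $q=p+j-1$. Its cohomology there is conjugate to a summand of $\Gr^0_FH^q_{\lim}$, which has dimension $h^q(X_t,\cO)$. This proves (a).

In total degree $n-1$, the first Hodge index $n-1$ occurs only for $k=0$, and there it gives $A^{n-1-r}_{r+1}$. It does not occur in total degree $n-2$. This proves (b).

Finally, $A^n_1=\Gr^{n,0}$. If this space is nonzero, the line $F^n_{\lim}$ has type $(n,0)$. Then $N$ kills it, because the type $(n-1,-1)$ does not occur.
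\end{proof}

\subsection{The limit of the cup product}
We have $\la W_a,W_b\ra=0$ for $a+b<2n$. The induced form on $\Gr$ pairs $\Gr^{p,q}$ perfectly with $\Gr^{n-q,n-p}$, and trivially with the other summands. Define a hermitian form on $\Gr$ by
\[
G(u,v)=\la e^{2iN}u,v\ra .
\]
Summands with different values of $p-q$ are $G$-orthogonal.

Let $r\geq0$, and let $\alpha\in H^{n-r}(E(r+1))$ satisfy $\rho\alpha=\gamma\alpha=0$. Then $\alpha$ defines a class $[\alpha]\in\Gr^W_{n+r}$ through the summand $k=0$, and
\begin{equation}\label{pair}
G([\alpha],[\alpha])=c_{n,r}\,\la\alpha,\alpha\ra_{E(r+1)},\qquad c_{n,r}>0 .
\end{equation}
For this description of the cup product see \cite[\S\S6--8]{Fuj} and \cite[\S2]{Che}. It is topological. The primitive part of the $r$-th graded piece of the nearby cycle complex is the constant sheaf of $E(r+1)$, up to a shift. On it the Poincar\'e pairing twisted by $N^r$ is a multiple of the Poincar\'e pairing of $E(r+1)$, and the multiple is computed in the local model $t=w_0\cdots w_r$. So its sign is the same as for projective degenerations.

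The next lemma is a form of the frame computations in \cite{Li,Lee,Che} that does not use (H1).

\begin{lemma}\label{limit}
If $G$ is nondegenerate on $F^{n-1}\Gr$, then for small $t\neq0$ the form $\la\,,\ra$ on $F^{n-1}H^n(X_t)$ is nondegenerate with the same signature. This remains true if $W$ is replaced by any filtration with $NW_a\subset W_{a-2}$ and $\la W_a,W_b\ra=0$ for $a+b<2n$.
\end{lemma}

\begin{proof}
Choose a frame $e^{zN}u_j(t)$ of the extended bundle $F^{n-1}$ such that the vectors $u_j(0)\in W_{n+r_j}$ induce a basis of $F^{n-1}\Gr$. Rescale the $j$-th vector by $y^{-r_j/2}$. By \eqref{twist}, the Gram matrix becomes
\[
y^{-(r_j+r_l)/2}\sum_{s\geq0}\frac{(2iy)^s}{s!}\la N^su_j(0),u_l(0)\ra+O(e^{-\pi y}).
\]
The terms with $2s>r_j+r_l$ vanish, and those with $2s<r_j+r_l$ tend to zero. Hence this matrix converges to the Gram matrix of $G$.
\end{proof}

The line $F^nH^n(X_t)$ is positive. So (HR) holds for small $t$ as soon as $G$ is nondegenerate on $F^{n-1}\Gr$ with exactly one positive eigenvalue.

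\begin{lemma}\label{ddbar}
Let $X$ be a strict CY threefold with $H^0(X,\Omega^2)=0$ whose Fr\"olicher spectral sequence degenerates at $E_1$. If $\la\,,\ra$ is nondegenerate on $F^2H^3(X)$, then $X$ is a $\dd$-manifold.
\end{lemma}

\begin{proof}
A holomorphic $1$-form $\eta$ is closed. Since $H^1(X,\cO)=0$, we have $\bar\eta=\bar\partial\phi$, with $\phi$ pluriharmonic and hence constant. So $H^0(X,\Omega^1)=0$. The subspace $F^2$ is Lagrangian for the cup product, so $F^2\cap\bar F^2$ lies in the radical of $\la\,,\ra$ on $F^2$. Thus $H^3=F^2\oplus\bar F^2$. Given the vanishing of $H^q(X,\cO)$ and $H^0(X,\Omega^q)$ for $q=1,2$, this is equivalent to the $\dd$-lemma \cite[Corollary 1.6]{Fri19}.
\end{proof}

\section{The finite distance criterion}

In Wang's computation, a polarization or (H1) serves to show that a certain polynomial has degree exactly $d$. We obtain this degree from the volume of $X_t$ instead. The volume estimate is a simple case of a theorem of Boucksom and Jonsson \cite{BJ}; compare \cite{EFM} for projective families.

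\begin{proof}[Proof of Theorem \ref{A}]
Let $e+1$ be the largest number of components with $b_i=0$ through one point, and put $\varphi=\la\Omega_t,\Omega_t\ra$. Cover $E$ by finitely many polydiscs on which $t=w_0\cdots w_k$ and, after renumbering the components,
\[
\Omega=(\text{unit})\cdot w_0^{b_0}\cdots w_k^{b_k}\,
\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_k}{w_k}\wedge dw_{k+1}\wedge\dots\wedge dw_n .
\]
Put $s_i=-\log|w_i|$. The contribution of such a polydisc to $\varphi$ is comparable to the integral of $\exp(-2\sum b_is_i)$ over the simplex $\{s_i\ge0,\ \sum s_i=2\pi y\}$. If exactly $j+1\geq1$ of $b_0,\dots,b_k$ vanish, this integral is comparable to $y^j$. If none vanishes, it decays exponentially. Hence $\varphi$ is comparable to $y^e$.

On the other hand, \eqref{twist} gives
\[
\varphi=p(y)+h,\qquad p(y)=\la e^{2iyN}a_0,a_0\ra ,
\]
where $h$ and all its derivatives are $O(e^{-\pi y})$. So the polynomial $p$ has degree $e$ and positive leading coefficient. In particular $e\le d$.

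The local formula also shows that $\frac{dt}t\wedge\Omega$ has poles along at most $e+1$ branches of $E$ at each point. It is therefore a section of $W_{e+1}$, and its projection to $\mathcal D^{e+1,n-e-1}$ is zero. By \S\ref{s:can}, $N^{e+1}a_0=0$. Hence $d=e$.

We now have
\[
g=-\tfrac14(\log p)''+O(e^{-\pi y}),
\]
which gives both estimates. If $d>0$, every path to $0$ has length at least a positive multiple of $\int^\infty dy/y=\infty$. If $d=0$, the radial paths have finite length.
\end{proof}

\section{The second Hodge--Riemann bilinear relation}

\subsection{Positivity on the graded pieces}
In this subsection we keep the assumptions of Theorem \ref{B}. By (K), all strata other than $E_0$ carry compatible K\"ahler classes, denoted by $\omega$. In particular \S\ref{s:lmhs} applies.

As in \cite[\S4]{Lee}, we look for primitive representatives. Sano \cite{San} observed that, for two components, an ample class on one of them suffices.

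\begin{proposition}\label{neg}
For $0\le r\le n-1$, the form $G$ is negative definite on
\[
P_r=\ker\big(N^{r+1}\colon\Gr^{n-1,r+1}\to\Gr^{n-r-2,0}\big).
\]
\end{proposition}

\begin{proof}
Put $m=n-r=\dim E(r+1)$, $V=H^{m-1,1}(E(r+1))$ and $A_j=A^{m-2}_j$. By \eqref{wss}, a class in $\Gr^{n-1,r+1}$ is represented by a pair
\[
(\alpha,\beta)\in V\oplus A_{r+3},\qquad \gamma\alpha=0,\quad\rho\alpha+\gamma\beta=0,
\]
modulo the pairs $(\gamma x,\rho x)$ with $x\in A_{r+2}$. Up to a constant, $N^{r+1}$ sends it to the class of $\beta$ in $A_{r+3}/\rho A_{r+2}$. So every class in $P_r$ has the form $[\alpha]$ with $\rho\alpha=\gamma\alpha=0$. We may still change $\alpha$ by an element of
\[
B=\gamma\rho A_{r+1}\subset\ker\rho\cap\ker\gamma .
\]
By \eqref{pair}, it suffices to prove that $\la\alpha,\alpha\ra<0$ when $\alpha\notin B$.

\emph{The case $r\ge1$.} If $m=1$, then $\alpha$ is a $(0,1)$-class on a curve and the claim is clear. Let $m\ge2$, and consider
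\[
\lambda_\alpha(v)=\int_{E(r+1)}\alpha\wedge\omega\wedge\bar v,\qquad v\in A_{r+1}.
\]
By Serre duality, $\alpha$ is primitive if and only if $\lambda_\alpha=0$.

We claim that $\lambda_\alpha$ vanishes on $\ker\rho$. Let $\rho v=0$. Since $(m-2)+r=n-2$, Lemma \ref{edge}(a) gives $v=\rho v'$ with $v'\in A_r$. If $r=1$, we can take $v'|_{E_0}=0$. Indeed, for $n\ge4$ this follows from (K), and for $n=3$ the components of $v'$ are constants, from which we may subtract a common value. Thus $\omega\wedge\bar v'$ is defined on all of $E(r)$, and
\[
\lambda_\alpha(v)=\int_{E(r+1)}\alpha\wedge\rho(\omega\wedge\bar v')
=\pm\int_{E(r)}\gamma\alpha\wedge\omega\wedge\bar v'=0 .
\]

So $\lambda_\alpha$ descends to $\rho A_{r+1}$. For $x\in A_{r+1}$ we have
\[
\lambda_{\gamma\rho x}(v)=\pm\int_{E(r+2)}\rho x\wedge\omega\wedge\overline{\rho v}.
\]
The right side is a nonzero multiple of the $L^2$ product of holomorphic $(m-2)$-forms on the K\"ahler manifold $E(r+2)$. It is therefore nondegenerate on $\rho A_{r+1}$, and we can choose $x$ with $\lambda_{\gamma\rho x}=\lambda_\alpha$. The class $\alpha'=\alpha-\gamma\rho x$ is then primitive and nonzero. The Hodge--Riemann relation on $E(r+1)$ gives $\la\alpha,\alpha\ra=\la\alpha',\alpha'\ra<0$.

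\emph{The case $r=0$.} The map $\gamma\rho$ is injective on $A_1=A_1^{n-2}$. Indeed, $\gamma\rho x=0$ implies $\rho x=0$ by Lemma \ref{edge}(b), and then $x=0$ by Lemma \ref{edge}(a). So $\dim B=\sum_i h^{n-2,0}(E_i)$. All components are admissible, so the nondegenerate form $\la\,,\ra$ on $V$ has at most $\dim B$ positive eigenvalues.

By adjointness, $B$ is orthogonal to $\ker\rho$, which contains $B$ and $\alpha$. If $\alpha\notin B$ and $\la\alpha,\alpha\ra\ge0$, then $B\oplus\C\alpha$ is positive semidefinite of dimension $\dim B+1$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $u$ span $F^n\Gr$, and let $(n,k)$ be its type. By \eqref{wss}, $u$ is represented by a holomorphic form of top degree on $E(k+1)$. So \eqref{pair} gives
\[
c:=G(u,u)=\frac{(2i)^k}{k!}\la N^ku,u\ra>0 .
\]
The space $\Gr^{n-j,0}$ is dual to $\Gr^{n,j}$. It is zero for $j\ne k$, and it is spanned by $N^ku$ for $j=k$. It follows that
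\[
F^{n-1}\Gr=(\C u+\C Nu)\oplus\bigoplus_{r}P_r .
\]
This sum is $G$-orthogonal. Comparing the values of $p-q$, we only need to check $w\in P_r$ with $r=k-2$. In that case $G(w,u)$ and $G(w,Nu)$ are multiples of $\la N^{r+1}w,u\ra=0$.

If $k=0$, then $Nu=0$. If $k\ge1$, then
\[
G(Nu,u)=\frac{ck}{2i},\qquad G(Nu,Nu)=\frac{ck(k-1)}4 ,
\]
so the Gram determinant of $u,Nu$ is $-c^2k/4<0$. In both cases Proposition \ref{neg} shows that $G$ is nondegenerate on $F^{n-1}\Gr$ with exactly one positive eigenvalue. Lemmas \ref{limit} and \ref{ddbar} finish the proof.
\end{proof}

\subsection{Smoothings of singular threefolds}

\begin{lemma}\label{model}
Let $\cX'\to\Delta$ be a smoothing of a compact normal threefold $X_0$ that has an admissible resolution. After a base change it has a semistable model satisfying \textup{(K)}, in which $E_0$ is a resolution of $X_0$.
\end{lemma}

\begin{proof}
Resolution of singularities and semistable reduction \cite{KKMS} give, after a base change, a projective morphism $\pi\colon\cX\to\cX'$ that is an isomorphism away from $\operatorname{Sing}X_0$. Let $E_0$ be the strict transform of $X_0$. The union of the other components is projective over $\operatorname{Sing}X_0$, which is compact of dimension at most one. So this union is projective, and an ample class on it gives the required K\"ahler classes.

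Admissibility is a bimeromorphic invariant of threefolds. Blowing up a point or a smooth curve $C$ preserves the $\dd$-lemma \cite[Remark 1.3]{Fri19}, and adds to $H^{2,1}$ at most the negative definite summand $H^{1,0}(C)$. Admissibility also descends along modifications, by \cite[Theorem 5.22]{DGMS} and pullback of classes. Since $E_0$ is dominated by an iterated blow-up of the given resolution, it is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $n=3$]
We begin with remarks that hold for every $n$. Since $H^1(X_0,\cO)=0$, a trivializing section of $\omega_{X_0}$ extends to the family. So $X_t$ is CY, and it is strict by semicontinuity. Canonical singularities are rational. Hence a resolution $E_0$ has $h^{n,0}=1$ and $h^{p,0}=0$ for $0<p<n$. The strata of a semistable model are $\dd$-manifolds, either because they are of class $\cC$ or by Lemma \ref{model}. Lemma \ref{edge}(c) gives $d=0$, so the distance is finite by Theorem \ref{A}.

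Now let $n=3$. By Lemma \ref{model} and Theorem \ref{B}, it remains to show that $H^0(X_t,\Omega^2)=0$. We use Lemma \ref{edge}(b). Let $x\in A^{2-r}_{r+1}$ satisfy $\rho x=\gamma x=0$. By Lemma \ref{edge}(a), $x=\rho v$ with $v\in A^{2-r}_r$. If $r=0$, this says that $x=0$. If $r=1$, then $v|_{E_0}=0$ because $h^{1,0}(E_0)=0$. So for $r\geq1$ we may write
\[
\int_{E(r+1)}x\wedge\bar x\wedge\omega=\pm\int_{E(r)}\gamma x\wedge\bar v\wedge\omega=0,
\]
and again $x=0$.
\end{proof}

\subsection{Canonical singularities in higher dimension}
For $n\ge4$ the singular locus need not be K\"ahler, so (K) may fail. We use Hodge modules instead.

\begin{proof}[Proof of Theorem \ref{C} for $n\ge4$]
Only (HR) remains to be proved. A K\"ahler resolution of $X_0$ has $h^{0,2}=0$, so $X_0$ and its subvarieties are Moishezon. Let $\pi\colon\cX\to\cX'$ be a projective semistable modification of a base change of the smoothing. We use the following results of Saito \cite[\S5]{Sai88}, \cite[\S\S2--3]{Sai90}.
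\begin{itemize}
\item $M=\mathbf R\pi_*\psi_f\mathbb Q[n]$ is a mixed Hodge module on $X_0$, namely the nearby cycles of $\IC_{\cX'}$. The filtered space $H^0(X_0,M)$ is $(H^n_{\lim},F_{\lim})$.
\item $\Gr^W_{n+r}M=\bigoplus_{k\ge\max(0,-r)}M_{r+2k}(k)$. The primitive part $M_r$ is pure of weight $n+r$, and is polarized by the Poincar\'e pairing twisted by $N^r$.
\item Each $M_r$ is an orthogonal sum of modules $\IC_Z(\mathbb V)$. Here $Z\subset X_0$ is irreducible and $\mathbb V$ is a polarized variation of Hodge structure on a dense open subset of $Z$.
\item Let $\tilde Z\to Z$ be a resolution with $\tilde Z$ projective. Then $\IC_Z(\mathbb V)$ is a direct summand of the direct image of $\IC_{\tilde Z}(\mathbb V)$, compatibly with the pairings. The cohomology of $\IC_{\tilde Z}(\mathbb V)$ is pure and satisfies the Hodge--Riemann relations.
\end{itemize}
The weight filtration of $M$ therefore induces a mixed Hodge structure $(W',F_{\lim})$ on $H^n_{\lim}$, whose graded pieces are subquotients of $H^0(X_0,\Gr^WM)$. We apply Lemma \ref{limit} to $W'$.

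Define the \emph{level} of $\IC_Z(\mathbb V)$ as $\dim Z+\max\{p:F^p\mathbb V\ne0\}$. It is the index of the last nonzero step of the filtered de Rham complex, both on $Z$ and on $\tilde Z$. The de Rham complex of $M$ has $F^{n+1}=0$ and $F^n=\pi_*\omega_E$. The latter sheaf is a successive extension of the corresponding sheaves of the constituents of $M$.

The summand $\IC_{X_0}$ of $M_0$ contributes $\pi_*\omega_{E_0}=\omega_{X_0}$, and all other constituents are supported on $\operatorname{Sing}X_0$. The space $\cX'$ has rational singularities \cite{Elk}, so Grauert--Riemenschneider vanishing gives $\pi_*\omega_E=\omega_{X_0}$ as well. This sheaf has no torsion, and an inclusion of invertible sheaves that is bijective in codimension one is bijective. So the other constituents contribute zero. Hence they have level at most $n-1$, and the twisted ones, with $k\geq1$, have level at most $n-2$.

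It follows that $F^{n-1}\Gr^{W'}$ consists of a positive line of type $(n,0)$ and of classes of type $(n-1,r+1)$, $r\ge0$, represented in $H^0(X_0,M_r)$. These types are mutually $G$-orthogonal. Take a representative of type $(n-1,r+1)$, and view each of its components in $H^0(\tilde Z,\IC_{\tilde Z}(\mathbb V))$. The product of such a component with an ample class has type $(n,r+2)$. For $Z\ne X_0$ this product vanishes by the bound on the level. For $Z=X_0$ it vanishes because $h^{n,2}(\tilde Z)=h^{n-2,0}(\tilde Z)=0$.

Every component is thus primitive. By the Hodge--Riemann relations on the $\tilde Z$, the form $G$ has on these classes the sign that it has in a polarized mixed Hodge structure, namely it is negative definite. Lemma \ref{limit} gives (HR).
\end{proof}

\section{A finite distance degeneration with indefinite period-map form}

We prove Theorem \ref{D}. The fibers will be conifold transitions, in the sense of Clemens and Friedman \cite{Fri86}, along three curves. Two of the curves collide at $t=0$.

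\subsection{The curves}
Let $S=\{q_0=0\}\subset\PP^3$ be the Fermat quartic. Its hyperplane class $h$ is a sum of four lines. The group $\operatorname{Aut}S$ is infinite \cite{SI}, and the stabilizer of $h$ is finite. So $S$ contains smooth rational curves of unbounded degree. For a line $L$ we have $(h-L)^2=0$, so only finitely many classes of square $-2$ lie in the span of $h$ and $L$. We can therefore choose a smooth rational curve $C_1$, of degree $D$ say, and a line $C_2$ such that $h,C_1,C_2$ are linearly independent and
\[
k:=C_1\cdot C_2>54 .
\]

For a quartic form $q$, let $o_i(q)\in H^1(N_{C_i/S})\cong H^2(S,\cO)\cong\C$ be the obstruction to deforming $C_i$ in the direction $q$. It is the product of $[C_i]$ with the Kodaira--Spencer class of $q$. These Kodaira--Spencer classes fill the annihilator of $h$, so $o_1$ and $o_2$ are independent. Take general quartics $q_1,q_2$, and let $\cY\to\Delta$ be the family
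\[
Y_t=\{(1+\lambda^2)q_0+\lambda q_1+tq_2=0\}\subset\PP^3\times\PP^1 .
\]
The fiber $Y_0$ is smooth along $S\times\{0,\infty\}$, and elsewhere by Bertini's theorem. So the $Y_t$ are projective strict CY threefolds of bidegree $(4,2)$, with $b_2=2$ and $h^{2,1}=86$.

Place $C_1$ and $C_2$ in the fiber $\lambda=0$ of $Y_0$, and let $C_3$ be the copy of $C_1$ in the fiber $\lambda=\infty$. The normal bundle of each curve is an extension of $\cO$ by $\cO(-2)$, with nonzero class $o_1(q_1)$ or $o_2(q_1)$. It is therefore $\cO(-1)^2$, and $C_i$ extends to a family $\cC_i\subset\cY$. For $i=1,2$, this family lies in a hypersurface $\lambda=\lambda_i(t)$, and the numbers
\[
w_i:=\lambda_i'(0)=-o_i(q_2)/o_i(q_1)
\]
are distinct. The relations $\sum m_i[C_i]=0$ in $H_2(Y_0)$ form the plane
\[
\Lambda=\{m: Dm_1+m_2+Dm_3=0\}.
\]

\subsection{A model that separates the curves}\label{s:model}
Let $\mu\colon\tilde\cY\to\cY$ be the composite of three blow-ups. The last two are performed for both $i=1$ and $i=2$.
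\begin{enumerate}
\item Blow up $S\times\{0\}\subset Y_0$. The exceptional divisor is $S\times\PP^1$, with coordinate $w=\lambda/t$. The transforms of $\cC_1$ and $\cC_2$ meet it in the disjoint curves $C_i\times\{w_i\}$.
\item Blow up $C_i\times\{w_i\}$. The exceptional divisor is a $\PP^2$-bundle over $C_i$.
\item Blow up the $\PP^1$-subbundle $R_i$ of this divisor spanned by the direction of $\cC_i$ and the $w$-direction.
\end{enumerate}
Each center lies in one component of the central fiber and is transverse to the others. So $\tilde\cY$ is projective and semistable. Its double surfaces are $S$ and rational ruled surfaces. It has two triple curves, which are rational and lie on different double surfaces, and it has no quadruple points.

The families $\cC_i$ lift isomorphically to disjoint families in the smooth locus of $\tilde\cY\to\Delta$. We keep the names $\cC_i$ and $C_i$ for the lifts. For $i=1,2$, take local coordinates $(a,b,c,t)$ on $\cY$ with $c=\lambda-\lambda_i(t)$ and $\cC_i=\{b=c=0\}$. Along the lift, the three blow-ups replace $(b,c)$ successively by
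\begin{equation}\label{charts}
(b,\ c/t),\qquad (b/t,\ c/t^2),\qquad (b/t^2,\ c/t^2).
\end{equation}
So the lifted curves still have normal bundle $\cO(-1)^2$. Moreover, the relative volume form of $\cY$ becomes $t^4$ times a local generator near $\cC_1$ and $\cC_2$. Nothing changes near $\cC_3$.

Contract the three families of curves fiberwise, as in \cite{Fri86}. We obtain a proper flat family $\cZ\to\Delta$. Near each of the three resulting points $p_i\in Z_0$, it is the product of $\Delta$ with the node
\[
\nu:=x_1x_2-x_3x_4=0 .
\]

\subsection{The smoothing}
We need to smooth the nodes at an order in $t$ that does not depend on $k$.

Fix a smooth fiber $S'=\{\lambda=\lambda_*\}$ of $Y_0\to\PP^1$, with $\lambda_*\neq0,\infty$. On each of $\cY$, $\tilde\cY$ and $\cZ$, let $\Theta$ be the sheaf of vector fields tangent to the fibers over $\Delta$ and to the divisor $\lambda=\lambda_*$. Put $R=\C[[t]]$. Choose a finite Stein cover $\{U_a\}$ of $Z_0$ in which each $p_i$ lies in exactly one member, these three members being small and disjoint. Let $(\mathsf C^\bullet,\delta)$ be the \v Cech complex of the $t$-adic completion of $\Theta_\cZ$. It is complete and has no $t$-torsion. By Grauert's comparison theorem, its cohomology $T^q$ is the completed stalk at $0$ of the $q$-th direct image of $\Theta_\cZ$.

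On the overlap of $U_b$ with the member containing $p_i$, choose an ambient vector field $\xi_b$ with $\xi_b(\nu)=1$. The differences $\xi_b-\xi_c$ on triple overlaps form a cocycle $\varepsilon_i\in\mathsf C^2$. Its class is the obstruction to globalizing the first-order smoothing of the $i$-th node.

\begin{lemma}\label{tors}
We have $t^3T^3=0$ and $t^3T^2\subset R[\varepsilon_3]$. There are units $u_i\in R$ such that
\[
t^3\big(u_1[\varepsilon_1]+u_2[\varepsilon_2]+t^4u_3[\varepsilon_3]\big)=0 .
\]
\end{lemma}

\begin{proof}
Under the contraction, $\Theta_{\tilde\cY}$ has direct image $\Theta_\cZ$ and no higher direct images \cite[\S3]{Fri86}. So $T^q$ can be computed on $\tilde\cY$. A vector field that vanishes on a smooth center lifts to the blow-up. Hence
\[
t^3\mu^*\Theta_\cY\subset\Theta_{\tilde\cY}\subset\mu^*\Theta_\cY .
\]
Since $\mathbf R\mu_*\cO=\cO$, we obtain maps $\kappa\colon T^q\to T^q_\cY$ to the corresponding modules for $\cY$, and their kernels are killed by $t^3$.

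On a fiber $Y$ of $\cY$, use $T_Y\cong\Omega^2_Y$ and the sequence
\[
0\to T_Y(-\log S')\to T_Y\to\cO_{S'}\to0 .
\]
The map $H^2(T_Y)\to H^2(\cO_{S'})$ is the restriction $H^4(Y)\to H^4(S')$. It is onto, with kernel $\C[C_3]$. Also $H^1(\cO_{S'})=H^3(T_Y)=0$. Therefore $T^3_\cY=0$, and $T^2_\cY$ is free with generator $[C_3]$.

Under $T_Y\cong\Omega_Y^2$, the obstruction to smoothing a node is a nonzero multiple of the class of the exceptional curve \cite[\S4]{Fri86}. The identification is linear in the volume form. So, up to a nonzero constant, the multiple is the value at the node of the ratio of the volume form to the Poincar\'e residue of $dx/\nu$. By \eqref{charts}, the classes $\kappa[\varepsilon_1]$, $\kappa[\varepsilon_2]$, $\kappa[\varepsilon_3]$ are unit multiples of $t^4[C_1]$, $t^4[C_2]$, $[C_3]$. All three assertions follow, the last from the relation $[C_1]+[C_2]=(1+1/D)[C_3]$.
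\end{proof}

\begin{proposition}\label{smooth}
There is a proper flat family $\cX'\to\Delta$, isomorphic to $\cZ$ modulo $t^2$, whose local equations at $p_1,p_2,p_3$ are $\nu=t^{14}$, $\nu=t^{14}$, $\nu=t^{18}$.
\end{proposition}

\begin{proof}
We use Newton's method with a bounded loss, as in Tougeron's implicit function theorem. Let $x=(\theta,\sigma)\in t^{11}(\mathsf C^1\oplus R^3)$. Over the member containing $p_i$, replace the formal completion of $\cZ$ by $\{\nu=\sigma_i\}$. On the overlaps, identify it with $\{\nu=0\}$ by the flows $\exp(\sigma_i\xi_b)$. Then modify all gluing maps by $\exp\theta_{ab}$. The composites around the triple overlaps are $\exp\Phi(x)$ for a cochain $\Phi(x)\in\mathsf C^2$, and we must solve $\Phi(x)=0$.

With suitable signs, the linear part of $\Phi$ is $\ell(\theta,\sigma)=\delta\theta+\sum\sigma_i\varepsilon_i$. For $j\ge11$ we have
\begin{align}
x'\equiv0\bmod t^j&\ \Longrightarrow\ \Phi(x+x')\equiv\Phi(x)+\ell(x')\bmod t^{j+11},\label{n1}\\
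\Phi(x)\equiv0\bmod t^j&\ \Longrightarrow\ \delta\Phi(x)\equiv0\bmod t^{j+11}.\label{n2}
\end{align}
The first follows from the Campbell--Hausdorff formula. The second follows from associativity on quadruple overlaps, since the gluing maps are the identity modulo $t^{11}$.

By Lemma \ref{tors}, there is an initial $x$ with $\ell(x)=0$ and
\[
\sigma=(t^{14}u_1,\ t^{14}u_2,\ t^{18}u_3).
\]
By \eqref{n1}, $\Phi(x)\equiv0\bmod t^{22}$.

Suppose now that $\Phi(x)=t^je$ with $j\ge22$. By \eqref{n2}, $\delta e=t^{11}e'$ for a cocycle $e'$. By Lemma \ref{tors}, $t^3e'=\delta e''$ for some $e''$. Then $e-t^8e''$ is a cocycle, so the same lemma gives $t^3(e-t^8e'')=\ell(x'')$ for some $x''$. By \eqref{n1},
\[
\Phi(x-t^{j-3}x'')\equiv0\bmod t^{j+8}.
\]
The iteration converges to a formal deformation of $Z_0$. All corrections are divisible by $t^{19}$, so the $\sigma_i$ keep their orders $14,14,18$.

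This deformation is induced by a formal arc in the Kuranishi space of $Z_0$ \cite{Gra}. By Artin's theorem \cite{Art}, a convergent arc agrees with it modulo $t^{19}$. This arc gives $\cX'$. The units in the local equations are absorbed by rescaling $x_1$ and $x_3$.
\end{proof}

Away from the $p_i$ the family $\cX'$ is semistable, since smoothness of the total space is detected modulo $t^2$. The singularity $\nu=t^{2l}$ is resolved by $l$ point blow-ups. This gives a semistable family $\cX\to\Delta$.

Its central fiber $E$ arises from that of $\tilde\cY$ by blowing up each $C_i$ and attaching a chain of $l_i$ components, where
\[
(l_1,l_2,l_3)=(7,7,9).
\]
The last member of each chain is a smooth quadric threefold, and the others are $\PP^1$-bundles over $\PP^1\times\PP^1$. The $i$-th chain contributes $l_i$ double surfaces, each isomorphic to $\PP^1\times\PP^1$. All components of $E$ are projective.

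\subsection{The limiting mixed Hodge structure}

\begin{lemma}\label{cy}
The fibers $X_t$ are strict CY threefolds with $H^0(X_t,\Omega^2)=0$, and $d=0$.
\end{lemma}

\begin{proof}
Both $\mu$ and the contraction have derived direct image $\cO$ on structure sheaves. So $H^q(Z_0,\cO)=H^q(Y_0,\cO)=0$ for $q=1,2$, and the same holds on $X_t$.

We have $\omega_{\cZ/\Delta}\cong\cO(A)$ for a Cartier divisor $A$ that is a combination of components of $Z_0$. The restriction of $\omega_{\cX'/\Delta}(-A)$ to $Z_0$ depends only on $\cX'$ modulo $t^2$, so it is trivial. A trivializing section extends because $H^1(Z_0,\cO)=0$. Hence $K_{X_t}$ is trivial.

The terms $r=0,1,2$ of Lemma \ref{edge}(b) vanish, respectively, by Lemma \ref{edge}(a), because $H^1(E(2))=0$, and because $\gamma$ is injective on $H^0(E(3))$. Finally, one component of $E$ is birational to $Y_0$, so $d=0$ by Lemma \ref{edge}(c).
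\end{proof}

The spaces $E(2)$ and $E(3)$ have no odd cohomology, $E(4)$ is empty, and $H^3(E(1))=H^3(Y_0)$. So only the weights $2,3,4$ occur in $H^3_{\lim}$, and
\[
\Gr^W_3=H^3(Y_0),\qquad
\Gr^W_4=\{\alpha\in H^2(E(2)):\rho\alpha=\gamma\alpha=0\}\big/\gamma H^0(E(3)).
\]

\begin{proposition}\label{gr4}
There is a linear surjection $\Lambda\to\Gr^W_4$, $m\mapsto[\alpha(m)]$, with $\alpha(m)$ of type $(1,1)$, such that for real $m$
\begin{equation}\label{form}
\la\alpha(m),\alpha(m)\ra_{E(2)}=2k\,m_1m_2-18(m_1^2+m_2^2+m_3^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $m\in\Lambda$ be real. Then $\sum m_i[\cC_i]=0$ in $H^4(\cY)$. Write its pullback as
\[
0=\mu^*\sum m_i[\cC_i]=\sum m_i[\cC_i]+[V],
\]
where $V$ is a combination of surfaces lying over $S\times\{0\}\subset Y_0$. We compute the degree of $V$ on the lifted curves, one blow-up at a time, using \cite[Theorem 6.7]{Ful} and the projection formula.
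\begin{enumerate}
\item The first blow-up adds $C_i\times\PP^1$ to $\cC_i$. Its degree on the lift of $C_j$ is the intersection number $C_i\cdot C_j$ on $S$.
\item The second adds the first Chern class of the universal quotient bundle of the $\PP^2$-bundle. Its degree on the lift of $C_i$ is $-2$.
\item The third adds the preimage of the curve $C_i\subset R_i$. Its degree on the lift of $C_i$ is the self-intersection of $C_i$ in $R_i$, which is $0$.
\end{enumerate}
As $V$ is disjoint from $\cC_3$, we obtain
\begin{equation}\label{height}
V\cdot\sum m_i\cC_i=2k\,m_1m_2-4m_1^2-4m_2^2 .
\end{equation}

Write $V=\sum V_j$, where $V_j$ is a divisor on the component $Y^j$ of the central fiber of $\tilde\cY$. Put
\[
\alpha_{jl}=(V_l-V_j)|_{Y^j\cap Y^l}.
\]
This collection lies in the image of $\rho$, so $\rho$ kills it. The normal bundle of $Y^j$ is $\cO(-\sum_{l\ne j}Y^j\cap Y^l)$. Denoting the Gysin maps into $Y^j$ by $\iota_*$, we get
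\begin{equation}\label{flux}
\sum_{l\neq j}\iota_*\alpha_{jl}=[V]|_{Y^j}=-\sum_{C_i\subset Y^j}m_i[C_i].
\end{equation}
It follows that
\[
\sum_{j<l}\alpha_{jl}^2=-\sum_jV_j\cdot\sum_{l\neq j}\iota_*\alpha_{jl}=V\cdot\sum m_i\cC_i .
\]

We now pass to $E$. On the exceptional quadric over $C_i$, let $s$ be the ruling that maps onto $C_i$, and let $s'$ be the other ruling. The pullback of $[C_i]$ to the blown-up component is $s-s'$. Extend $(\alpha_{jl})$ to a class $\alpha(m)$ on $E(2)$ by placing $m_i(s-s')$ on each double quadric of the $i$-th chain, oriented away from $Y^j$.

Then $\gamma\alpha(m)=0$. On the old components this is \eqref{flux}. On a $\PP^1$-bundle the two contributions cancel, since the normal bundles of the two sections have degree zero on $s-s'$. On the quadric threefold, $s$ and $s'$ are homologous. Also $\rho\alpha(m)=0$, since there are no new triple curves. As $(s-s')^2=-2$, the chains add
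\[
-14m_1^2-14m_2^2-18m_3^2
\]
to \eqref{height}. This proves \eqref{form}.

For surjectivity, let $\rho\alpha=\gamma\alpha=0$. Working inward from the end of the $i$-th chain, we find that $\alpha$ equals one fixed multiple $m_i(s-s')$ on all its double quadrics. Push the equations $\gamma\alpha=0$ on the old components forward to $Y_0$ and add them. This gives $\sum m_i[C_i]=0$, so $m\in\Lambda$. The difference $\alpha-\alpha(m)$ is a cocycle in the weight spectral sequence of $\tilde\cY$. That family is projective with trivial monodromy, so its $\Gr^W_4H^3$ is zero. Hence $\alpha-\alpha(m)\in\gamma H^0(E(3))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The form \eqref{form} is negative at $(1,0,-1)$. It is positive at $(1,1,-1-1/D)$, because $k>54$. By \eqref{pair} and Proposition \ref{gr4}, the space $\Gr^W_4=\Gr^{2,2}$ has dimension two, and $G$ has signature $(1,1)$ on it. By duality $\Gr^W_2=\Gr^{1,1}$. So
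\[
F^2\Gr=H^{3,0}(Y_0)\oplus H^{2,1}(Y_0)\oplus\Gr^{2,2},
\]
and $G$ is nondegenerate on this space, with signature $(2,87)$.

By Lemmas \ref{limit}, \ref{ddbar} and \ref{cy}, $X_t$ is a $\dd$-manifold for small $t\ne0$, and $\la\,,\ra$ has signature $(1,87)$ on $H^{2,1}(X_t)$. The Kuranishi space of $X_t$ is smooth with tangent space $H^{2,1}(X_t)$, and the period-map form there is $-\la\,,\ra/\la\Omega_t,\Omega_t\ra$ \cite{Pop}. Its signature is $(87,1)$.

Suppose that some base change had a bimeromorphic model with normal central fiber. That fiber would be dominated by a divisor in a projective modification of the base-changed family, so it would be Moishezon. Lemma \ref{model} and Theorem \ref{B} would then give (HR) for $X_t$, a contradiction.
\end{proof}

\begin{remark}
A disc through one of these $X_t$ in a negative direction is a smooth family of strict CY $\dd$-threefolds with $g<0$. So the absolute value in the definition of length cannot be omitted from Theorem \ref{A}. Theorem \ref{D} concerns the form on the whole Kuranishi space. We do not know whether $g$ itself can be negative near $0$ for a degeneration of strict threefolds with K\"ahler components.
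\end{remark}

\begin{thebibliography}{KKMS}
\bibitem[Art]{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem[BJ]{BJ} S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).
\bibitem[Che]{Che} K.-W.~Chen, \emph{On the Hodge structures of global smoothings of normal crossing varieties}, arXiv:2404.19229.
\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
\bibitem[EFM]{EFM} D.~Eriksson, G.~Freixas i Montplet and C.~Mourougane, \emph{Singularities of metrics on Hodge bundles and their topological invariants}, arXiv:1611.03017.
\bibitem[Elk]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).
\bibitem[Fri86]{Fri86} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986).
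\bibitem[Fri19]{Fri19} R.~Friedman, \emph{The $\dd$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. 15 (2019).
\bibitem[Fuj]{Fuj} T.~Fujisawa, \emph{Polarizations on limiting mixed Hodge structures}, J. Singul. 8 (2014).
\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Gra]{Gra} H.~Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. 25 (1974).
\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[Lee]{Lee} T.-J.~Lee, \emph{Finite distance problem on the moduli of non-K\"ahler Calabi--Yau $\dd$-threefolds}, arXiv:2404.19125.
\bibitem[Li]{Li} C.~Li, \emph{Polarized Hodge structures for Clemens manifolds}, arXiv:2202.10353.
\bibitem[Mon]{Mon} J.~Monnee, \emph{No shortcuts to infinity: Weil--Petersson distance in Calabi--Yau complex structure moduli space}, arXiv:2610.00470.
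\bibitem[Pop]{Pop} D.~Popovici, \emph{Holomorphic deformations of balanced Calabi--Yau $\dd$-manifolds}, Ann. Inst. Fourier 69 (2019).
\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[San]{San} T.~Sano, \emph{On Hodge structures of compact complex manifolds with semistable degenerations}, arXiv:2405.01291.
\bibitem[SI]{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977.
\bibitem[Ste]{Ste} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).
\bibitem[Tos]{Tos} V.~Tosatti, \emph{Families of Calabi--Yau manifolds and canonical singularities}, arXiv:1311.4845.
\bibitem[Wan97]{Wan97} C.-L.~Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. 4 (1997).
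\bibitem[Wan03]{Wan03} C.-L.~Wang, \emph{Quasi-Hodge metrics and canonical singularities}, Math. Res. Lett. 10 (2003).
\end{thebibliography}
\end{document}
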